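\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{obs}{Observation}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\Konig}{K\"{o}nig}
\newcommand{\KED}{\textsc{K\"{o}nig Edge Deletion}}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\vc}{\mathsf{vc}}

\title{Hardness of {\Konig} Edge Deletion by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is {\Konig} if it has a matching and a vertex cover of the same size. In {\KED}, the task is to make a graph {\Konig} by removing at most $k$ edges. Majumdar, Neogi, Raman and Vaishali showed that this problem is W[1]-hard, even on graphs with a perfect matching. We give a simpler proof of their theorem. After a small change to their reduction, its correctness follows from one application of the pigeonhole principle, with no structural analysis of minimum vertex covers or of deletion sets.
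\end{abstract}

\section{Introduction}

A vertex cover needs a separate vertex for each edge of a matching, so it is at least as large as any matching. The graphs in which this bound is attained are called {\Konig}-Egerv\'ary graphs, or {\Konig} graphs. They include all bipartite graphs, and they were characterized by Deming~\cite{Deming} and Sterboul~\cite{Sterboul}.

Mishra, Raman, Saurabh, Sikdar and Subramanian~\cite{MRSSS} studied the problem of making a graph {\Konig} by at most $k$ deletions. They proved that the vertex version is fixed-parameter tractable, and a faster algorithm was given in~\cite{LNRRS}. They conjectured that the edge version is W[1]-hard. Majumdar, Neogi, Raman and Vaishali~\cite{MNRV} confirmed this, even for graphs with a perfect matching, and theirs is the only earlier proof we know of.

The reduction in~\cite{MNRV} starts from {\IS}. It attaches a pendant vertex to every vertex and joins the result to $2k$ new, pairwise non-adjacent vertices. Most of the work lies in recovering an independent set from a deletion set $F$, and it relies on two characterizations of {\Konig} graphs by saturating matchings. First, an exchange argument brings a minimum vertex cover into a normal form. Second, a lower bound on the size of this cover shows that every deletion set has at least $k$ edges. Third, that bound and an argument that puts deleted edges back identify $F$ as the set of edges missed by the cover. The independent set is then read off.

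In this paper, we show that these three steps and both characterizations can be dropped. We keep just one consequence of the {\Konig} property: \emph{some half of the vertices of the constructed graph spans at most $k$ edges}. By the pigeonhole principle, any such half contains $k$ pendant edges. It can then contain no other edge, and this gives the independent set.

The construction and the easy direction of its analysis are due to~\cite{MNRV}, except that we make the $2k$ new vertices a clique. This change removes their assumption that $k$ is less than half the order of the input graph, and it makes the perfect matching evident. The bound of half the vertices, the use of the large degree of the new vertices, and the final comparison with the budget $k$ also have counterparts in their proof. Our contribution is the direct count that connects these facts. The only result we use without proof is the W[1]-hardness of {\IS}.

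\section{Preliminaries}

All graphs are finite, simple and undirected. We write $\mu(G)$ for the largest size of a matching of $G$ and $\vc(G)$ for the smallest size of a vertex cover. As noted above, $\mu(G)\le \vc(G)$. A set of vertices \emph{spans} an edge if it contains both endpoints. For $F\subseteq E(G)$, the graph $G-F$ has all the vertices of $G$ and the edges $E(G)\setminus F$.

\begin{definition}
We call $G$ a \emph{{\Konig} graph} when $\vc(G)=\mu(G)$. We call $F\subseteq E(G)$ a \emph{{\Konig} edge deletion set} of $G$ when $G-F$ is a {\Konig} graph.
\end{definition}

\noindent\fbox{\begin{minipage}{.96\textwidth}
{\KED}\\
\textbf{Input:} A graph $G$ and an integer $k\ge 0$, which is the parameter.\\
\textbf{Question:} Does $G$ have a {\Konig} edge deletion set with at most $k$ edges?
\end{minipage}}

\subsection{Parameterized Complexity}

{\IS} asks whether a graph has $k$ pairwise non-adjacent vertices, and it is W[1]-hard with parameter $k$~\cite{DF}. W[1]-hardness is preserved by parameterized reductions. These map an instance $(x,k)$ to an equivalent instance $(x',k')$ with $k'\le f(k)$ in time $f(k)|x|^{O(1)}$, for some computable function $f$. We refer to~\cite{book} for background.

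\subsection{A Property of {\Konig} Graphs}

We need one standard fact.

\begin{obs}\label{obs:half}
A {\Konig} graph on $2m$ vertices has an independent set of size $m$.
\end{obs}
\begin{proof}
A matching has at most $m$ edges, so some vertex cover has at most $m$ vertices. Its complement is independent.
\end{proof}

\section{W[1]-hardness of {\Konig} Edge Deletion}

This section contains the whole proof of the following theorem.

\begin{theorem}[Majumdar, Neogi, Raman and Vaishali~\cite{MNRV}]\label{thm:main}
{\KED} is W[1]-hard, and it remains so on graphs with a perfect matching.
\end{theorem}

\noindent\textbf{The Reduction.}
Let $(G,k)$ be an instance of {\IS}, with $G=(V,E)$ and $n=|V|$. We may assume $n\ge 2$, since adding two isolated vertices and increasing $k$ by two gives an equivalent instance. Build a graph $H$ from $G$ in two steps.
\begin{enumerate}
\item For each $v\in V$, add a vertex $p_v$ and the edge $vp_v$. Let $P=\{p_v\mid v\in V\}$.
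\item Add a set $C$ of $2k$ vertices, and make each of them adjacent to all other vertices of $H$, including the others in $C$.
\end{enumerate}
The output is $(H,k)$. The graph $H$ has $2(n+k)$ vertices. The edges $vp_v$, together with any pairing of the clique $C$, form a perfect matching of $H$.

\begin{claim}\label{claim:forward}
If $I$ is an independent set of size $k$ in $G$, then the $k$ edges $F=\{vp_v\mid v\in I\}$ form a {\Konig} edge deletion set of $H$.
\end{claim}
\begin{proof}
Match the $2k$ vertices of $C$ to the $2k$ endpoints of the edges in $F$, and match each $v\in V\setminus I$ to $p_v$ (see Figure~\ref{fig:reduction}). This is a matching of size $n+k$ in $H-F$. The only edges of $H$ spanned by $I\cup P$ are those in $F$, so the other $n+k$ vertices form a vertex cover of $H-F$. Hence $H-F$ is {\Konig}.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.6cm,y=1.2cm,
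  w/.style={circle,draw,fill=white,inner sep=2pt},
  b/.style={circle,draw,fill=black,inner sep=2pt}]
\node[b,label=above:$c_1$] (c1) at (0,1) {};
\node[b,label=below:$c_2$] (c2) at (0,0) {};
\node[w,label=above:$u$] (v1) at (1,1) {};
\node[b,label=above:$v$] (v2) at (2,1) {};
\node[b,label=above:$w$] (v3) at (3,1) {};
\node[w,label=above:$x$] (v4) at (4,1) {};
\node[w,label=below:$p_u$] (p1) at (1,0) {};
\node[w,label=below:$p_v$] (p2) at (2,0) {};
\node[w,label=below:$p_w$] (p3) at (3,0) {};
\node[w,label=below:$p_x$] (p4) at (4,0) {};
\node[b,label=above:$c_3$] (c3) at (5,1) {};
\node[b,label=below:$c_4$] (c4) at (5,0) {};
\draw (v1)--(v2) (v2)--(v3) (v3)--(v4);
\draw[line width=2pt] (c1)--(v1) (c2)--(p1) (v2)--(p2) (v3)--(p3) (c3)--(v4) (c4)--(p4);
\draw[dashed] (v1)--(p1) (v4)--(p4);
\end{tikzpicture}
\caption{Claim~\ref{claim:forward} for the path $G=uvwx$ and $I=\{u,x\}$. The set $F$ is dashed, the matching is thick, and the vertex cover is black. The other edges at $C=\{c_1,\dots,c_4\}$ are not drawn.}
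\label{fig:reduction}
\end{figure}

\begin{claim}\label{claim:backward}
If $H$ has a {\Konig} edge deletion set $F$ with $|F|\le k$, then $G$ has an independent set of size $k$.
\end{claim}
\begin{proof}
By Observation~\ref{obs:half}, $H-F$ has an independent set $X$ of size $n+k$. Every edge of $H$ spanned by $X$ lies in $F$, so there are at most $k$ such edges. A vertex of $C$ in $X$ would alone give $n+k-1>k$ of them. Thus the $n+k$ vertices of $X$ lie in the $n$ pairs $\{v,p_v\}$, and by the pigeonhole principle $X$ contains $k$ whole pairs. These pairs already give $k$ edges, so $X$ spans no other edge of $H$. In particular, the $k$ vertices of $V$ in these pairs are independent in $G$.
\end{proof}

The graph $H$ has a perfect matching and can be built in time polynomial in $n+k$, and the parameter is unchanged. So Claims~\ref{claim:forward} and~\ref{claim:backward} prove Theorem~\ref{thm:main}. \qed

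\section{Conclusion}

The proof uses very little about the target class. Claim~\ref{claim:forward} produces a {\Konig} graph with a perfect matching, and Claim~\ref{claim:backward} needs only an independent set on half of the vertices. Therefore edge deletion is W[1]-hard for every class that contains all {\Konig} graphs with a perfect matching and in which each graph has an independent set on at least half of its vertices. The same holds if the $k$ modifications may also include edge insertions, because an insertion creates no new independent set.

We end by recalling a question from~\cite{MNRV}. A graph is \emph{stable} if its matching number equals its fractional matching number. Is edge deletion to a stable graph fixed-parameter tractable? The reduction above does not decide this, since $H$ has a perfect matching and so is already stable.

\end{document}
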